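\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\diamondsuit$}

\title{The complexity of annealed sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Annealed Langevin dynamics follows a path of densities from a base to a target. It reaches accuracy $\eps$ in a time of order $\A/\eps^2$, where $\A$ is the Wasserstein action of the path. We determine what an arbitrary algorithm can do with such a path. If the potentials are smooth, the path has length $L$ for the $q$-Wasserstein distance, and its thermodynamic speed is at most $F$, then the number of queries needed is
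$$\min\{L^2/\eps^2,\ L^2/\eps^{2/q}+F^2\}$$
up to subpolynomial factors. No functional inequality is assumed. The first term is attained by an annealed proximal chain and the second by a Metropolis correction of it. For the diffusion path with a general smooth subgaussian base, the corrected chain needs a number of steps polylogarithmic in $1/\eps$. When only learned scores are available, no algorithm beats $L^2/\eps^2$ on general paths, even from a gaussian base in logarithmic dimension.
\end{abstract}

\maketitle

\section{Introduction}

Annealing reaches a target law through a path of densities that starts at a base law. Cattiaux, Cordero-Encinar and Guillin \cite{CCG}, completing the arguments of \cite{GTC1,CAD}, construct the annealed Langevin dynamics and bound its bias by the action $\A$ of the path divided by the running time. No mixing hypothesis is needed, but the decay is slow: accuracy $\eps$ in total variation takes a time $\A/\eps^2$. They contrast this with the exponential decay obtained by time reversal in the gaussian case, ask whether it can be improved, and improve it for some log-concave paths. After discretization the guarantee is weaker still. For potentials on $\R^d$ with Hessian bounded by $\beta$, it is $\tilde O(d\beta^2\A^2/\eps^6)$ gradient evaluations \cite{GTC1}.

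This paper determines the best guarantee of this kind, over all algorithms. Section \ref{secmain} describes the model and states the two main theorems. The cost is linear in $\beta\A$, and its dependence on $\eps$ is governed by a second parameter, the thermodynamic speed of the path.

The upper bounds are proved in Sections \ref{secaction} and \ref{secweights}. A chain built on the conditional law of $X$ given $X+\sqrt h\,G$ needs only $\beta\A/\eps^2$ steps. Selecting one among a few independent runs then squares the error, and raises it to higher powers if the velocity of the path has more moments. This answers the question of \cite{CCG} for general bases and targets, at the price of a selection step and of exact scores.

The lower bounds are proved in Sections \ref{secmaze} and \ref{seclower}. We hide in the potential a long random graph along which mass flows at a steady speed, in a direction that cannot be read locally. Every algorithm is then reduced to moving like a random walk.

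\section{Annealed dynamics and their cost}\label{secmain}

Throughout, $C$ and $c$ are positive universal constants that may change from line to line, and $d_{TV}(\mu,\mu')=\sup_E|\mu(E)-\mu'(E)|$. Matrices carry the operator norm. In any dimension, $\gamma_h$ is the density of $\mathcal N(0,h\,Id)$ and $\gamma=\gamma_1$.

\subsection{Annealed Langevin dynamics}
Let $p_t=e^{-V_t}/Z_t$, $0\le t\le1$, be positive probability densities on $\R^d$. The base is $p_0$ and the target is $p_1$. For $2\le q<\infty$, if the path is absolutely continuous for the Wasserstein distance $W_q$, set
$$\A_q=\int_0^1|p_t'|_q^2\,dt,\qquad |p_t'|_q=\lim_{s\to t}\frac{W_q(p_s,p_t)}{|s-t|}.$$
Thus $\A_2\le \A_q$, and $\A=\A_2$ is the usual action. At constant speed, $\A_q$ is the squared length of the path. The annealed Langevin dynamics is
\begin{equation}\label{eqald}
dY_s=\sqrt2\,dB_s+\nabla\ln p_{\kappa s}(Y_s)\,ds,\qquad Y_0\sim p_0,\quad 0\le s\le1/\kappa .
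\end{equation}
Under regularity assumptions it satisfies (\cite{GTC1}, \cite[Theorem 2.2]{CCG})
\begin{equation}\label{eqccg}
d_{KL}(p_1,\mathcal L(Y_{1/\kappa}))\le\kappa\A_2/4 .
\end{equation}

\subsection{The cost of following a path}
\begin{assumption}
Let $L\ge1$ and $1\le F\le\infty$. A path belongs to $\mathcal P_q(d,L,F)$ if the following hold.
\begin{enumerate}
\item[(H1)] Each $V_t$ is $C^2$ and $\|\nabla^2V_t\|\le\beta$.
\item[(H2)] $\beta\A_q\le L^2$.
\item[(H3)] For each $x$, $t\mapsto\ln p_t(x)$ is absolutely continuous, and for almost every $t$,
$$\int\exp\big(|\partial_t\ln p_t|/F\big)\,p_t\,dx\le2 .$$
\end{enumerate}
When $F=\infty$, (H3) is dropped.
\end{assumption}
A dilation changes $\beta$ without changing $L$ or $F$, so the value of $\beta$ plays no role. The $\mathbb L^2(p_t)$ norm of $\partial_t\ln p_t$ is known as the thermodynamic, or Fisher--Rao, speed. Condition (H3) bounds a subexponential version of it.

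An algorithm knows the parameters, may be randomized and adaptive, and has unlimited computing power. A \emph{query} returns either an independent sample of $p_0$, or the pair $(V_t(x),\nabla V_t(x))$ at a chosen $(t,x)$. Let $\mathsf Q_q(d,L,F,\eps)$ be the least $N$ for which some algorithm always makes at most $N$ queries and, on every path of $\mathcal P_q(d,L,F)$, has an output law within $\eps$ of $p_1$ in total variation. We fix $\eps_0=1/4000$.

\begin{theorem}\label{thmmain}
Let $2\le q<\infty$ and $0<\eps\le\eps_0$, and set
$$\mathsf N=\min\Big\{\frac{L^2}{\eps^2},\ \frac{L^2}{\eps^{2/q}}+F^2\Big\},\qquad \Lambda_0=q\ln(L/\eps).$$
\begin{enumerate}
\item For every $\alpha>0$ and every $d$, \ $\mathsf Q_q(d,L,F,\eps)\le C_{q,\alpha}\,\mathsf N\,(dL/\eps)^\alpha$.
\item If $\min(L,F)\ge C\Lambda_0^4$ and $d\ge(L/\eps)^C$, then $\mathsf Q_q(d,L,F,\eps)\ge c\,\mathsf N/\Lambda_0^8$.
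\item If $\min(L,F)\ge C\Lambda_0^4$, then $cL^2\eps^{-2/q}/\Lambda_0^8$ queries are necessary as soon as $d\ge C\ln(L/\eps)$. This holds even for geometric paths $p_t\propto p_0^{1-t}p_1^t$.
\end{enumerate}
The lower bounds remain true if the algorithm is told that $Z_t=1$ for all $t$.
\end{theorem}

\begin{remark}
Take $q=2$. If only the action is controlled, the complexity is $\beta\A/\eps^2$, so the running time given by \eqref{eqccg} is optimal among all algorithms. If moreover $F^2\le\beta\A/\eps$, the complexity drops to $\beta\A/\eps$. In both cases the power of $\A$ is one. In particular no kinetic or lifted dynamics achieves $\sqrt\A$ in general.\fin
\end{remark}

In generative modelling the potentials are unknown, and one only has an estimate of the score $\nabla\ln p_t$. The second term of $\mathsf N$ is then out of reach.

\begin{theorem}\label{thmlearned}
Let $2\le q<\infty$, $0<\eps\le\eps_0$, $0<\eta\le1$ and $\Lambda_0=q\ln(L/(\eps\eta))$. Assume $L\ge C\Lambda_0^5$ and $d\ge C\Lambda_0$. Suppose that a query only returns $s_t(x)$, where $s$ is an unknown field such that
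$$\sup_t\int|s_t-\nabla\ln p_t|^2\,p_t\,dx\le\eta^2 .$$
Then accuracy $\eps$ on $\mathcal P_q(d,L,L)$ requires at least $cL^2/(\eps^2\Lambda_0^{10})$ queries, even if $p_0$ is a gaussian law known in advance.
\end{theorem}

\begin{remark}
These are worst case results over classes of paths. Our hard paths are not convolution paths, and special structure can help: the gaussian convolution path can be followed with a cost polylogarithmic in $1/\eps$ from learned scores \cite{CCDR}. In Theorem \ref{thmmain}(2) the base is known only through the queries, and we do not know whether that bound holds for a prescribed gaussian base. In part (3) the base is known in advance up to a negligible error.\fin
\end{remark}

\begin{remark}[Earlier work]
The comparison with a process that has exactly the marginals $p_t$ was brought to annealing in \cite{GTC1}. In \cite{GTC2} that process is compared with both the forward and the backward dynamics, in order to estimate $Z_1$. We use both ideas. An action bound on finite spaces is given in \cite{HJL}, and a rate $\eps^{-2}$ is obtained in \cite{NFH} for underdamped annealing along strongly log-concave paths.

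Our transition kernel is the proximal sampler \cite{LST,CCSW}, used for log-concave annealing in \cite{KV}. Its implementation with subpolynomial dependence on $d$ is due to \cite{OAI,GYH} and is recalled in the Appendix. The weights are those of Jarzynski and Neal \cite{Jar,Neal}, and Metropolis selection among whole runs is classical, see \cite{ADH}.

We know of no earlier lower bound for all algorithms in terms of the action. Query lower bounds are known for general smooth targets \cite{HZ} and for gaussian diffusion sampling \cite{XP}. Our graph is inspired by the glued trees of \cite{Childs} and is revealed lazily as in \cite{GR}. The idea of hiding a normalizing constant in a product of many small perturbations comes from \cite{GLL}.\fin
\end{remark}

\section{When the action is enough}\label{secaction}

Fix $h>0$ and an integer $N\ge1$. Put $\kappa=1/(Nh)$ and $\rho_k=p_{k/N}$, and let
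$$\rho_k^y(x)=\frac{\rho_k(x)\,\gamma_h(y-x)}{\rho_k*\gamma_h(y)}$$
be the conditional density of $X\sim\rho_k$ given $X+\sqrt h\,G=y$. The \emph{annealed chain} is
\begin{equation}\label{eqchain}
x_0\sim p_0,\qquad y_k\sim\mathcal N(x_{k-1},h\,Id),\qquad x_k\sim\rho_k^{y_k}\qquad(k=1,\dots,N).
\end{equation}
It is a discrete version of \eqref{eqald} with time step $h$, and it is defined without any regularity of the path. Let $P^+$ be the law of $(x_0,y_1,x_1,\dots,y_N,x_N)$. Let $P^-$ be the law of the same vector generated backwards:
$$x_N\sim p_1,\qquad y_k\sim\mathcal N(x_k,h\,Id),\qquad x_{k-1}\sim\rho_k^{y_k}\qquad(k=N,\dots,1).$$

We compare both laws with a Markov chain $Q$ that has the exact marginals. Start from $x_0\sim p_0$. Given $x_{k-1}$, draw $x_k'$ so that $(x_{k-1},x_k')$ is a $W_q$-optimal coupling of $\rho_{k-1}$ and $\rho_k$. Then draw $y_k\sim\mathcal N(x_k',h\,Id)$ and $x_k\sim\rho_k^{y_k}$. Under $Q$, both $x_k'$ and $x_k$ have density $\rho_k$. By the Cauchy--Schwarz inequality, the shifts $u_k=(x_{k-1}-x_k')/\sqrt h$ satisfy
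\begin{equation}\label{eqshift}
\sum_{k=1}^N\|u_k\|_{\mathbb L^q(Q)}^2=\frac1h\sum_{k=1}^NW_q^2(\rho_{k-1},\rho_k)\le\kappa\A_q .
\end{equation}

Let $\tilde P^+$ be obtained from $Q$ by centering each $y_k$ at $x_{k-1}$ instead of $x_k'$. Under $\tilde P^+$, the vector $(x_0,y_1,\dots,x_N)$ has law $P^+$.

Read backwards, $Q$ starts from $x_N\sim p_1$ and draws $y_k\sim\mathcal N(x_k,h\,Id)$, then $x_k'\sim\rho_k^{y_k}$, then $x_{k-1}$ from the coupling. Let $\tilde P^-$ be obtained by centering $y_k$ at $x_{k+1}'$ instead of $x_k$, for each $k<N$. Under $\tilde P^-$, the vector $(x_1',y_1,x_2',\dots,x_N',y_N,x_N)$ has law $P^-$.

\begin{proposition}\label{propkl}
The annealed chain satisfies $d_{KL}(p_1,\mathcal L(x_N))\le\kappa\A_2/2$.
\end{proposition}
\begin{proof}
Take $q=2$. By the chain rule, $d_{KL}(Q,\tilde P^+)=\frac12\sum_k\E^Q|u_k|^2$. Use \eqref{eqshift} and project on $x_N$.
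\end{proof}

There is no discretization term, whatever the step $h$. We also need a comparison of a different kind. If we allow a constant factor on probabilities, the additive error becomes much smaller than $\sqrt{\kappa\A_2}$.

\begin{lemma}\label{lemcomp}
Let $\delta_q=(4q\kappa\A_q)^{q/2}$. For both signs and every event $E$,
$$Q(E)\le e\,\tilde P^\pm(E)+\delta_q,\qquad \tilde P^\pm(E)\le e\,\big(Q(E)+\delta_q\big).$$
\end{lemma}
\begin{proof}
Realize $Q$ with $y_k=x_k'+\sqrt h\,(B_k-B_{k-1})$, where $B$ is a Brownian motion in a filtration for which $u_k$ is known at time $k-1$. Put $M_r=\int_0^ru_{\lceil s\rceil}\cdot dB_s$ and $\mathcal E_r=\exp(M_r-\langle M\rangle_r/2)$. Conditioning on each unit interval shows that $\mathcal E$ is a true martingale, and that $\mathcal E_N\,Q$ induces $\tilde P^+$.

Gaussian hypercontractivity gives $\E|z+u\cdot G|^q\le(z^2+(q-1)|u|^2)^{q/2}$ for $z\in\R$, $u\in\R^d$. With Minkowski's inequality this yields $\|M_k\|_q^2\le\|M_{k-1}\|_q^2+(q-1)\|u_k\|_q^2$. Hence, by \eqref{eqshift},
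$$\|M_N\|_q^2\le(q-1)\kappa\A_q,\qquad\|\langle M\rangle_N\|_{q/2}\le\kappa\A_q .$$
Let $\tau$ be the first time at which $|\ln\mathcal E|=1$. By the inequalities of Doob and Markov,
$$Q(\tau\le N)\le Q(\sup|M|\ge\tfrac12)+Q(\langle M\rangle_N>1)\le(4(q-1)\kappa\A_q)^{q/2}+(\kappa\A_q)^{q/2}\le\delta_q .$$
By optional stopping, $\E^Q[\mathcal E_N\mathbf 1_{\tau\le N}]=\E^Q[\mathcal E_\tau\mathbf 1_{\tau\le N}]\le e\delta_q$. Outside $\{\tau\le N\}$ we have $e^{-1}\le\mathcal E_N\le e$. Both inequalities follow for $\tilde P^+$. For $\tilde P^-$, apply the same argument to the backward description of $Q$, with the shifts $-u_N,\dots,-u_2$.
\end{proof}

\section{Using the Jarzynski weights}\label{secweights}

Writing out the two densities, all gaussian factors and all factors $\rho_k*\gamma_h(y_k)$ cancel, and
\begin{equation}\label{eqweight}
w:=\frac{dP^-}{dP^+}=\exp\sum_{k=1}^N\Delta_k(x_{k-1}),\qquad\Delta_k=\ln\rho_k-\ln\rho_{k-1}.
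\end{equation}
The potentials determine $w$ up to the constant factor $Z_0/Z_1$.

The \emph{corrected chain} makes $R$ independent runs of \eqref{eqchain}. It holds the first run. Each later run, of weight $w'$, replaces the held run, of weight $w$, with probability $\min(1,w'/w)$. The output is the endpoint of the run held at the end.

\begin{theorem}\label{thmcorrected}
Assume (H3) and put $\Gamma=(N/(2F^2))^{1/3}$. For every $q\ge2$, the output law $\hat p$ of the corrected chain satisfies
$$d_{TV}(p_1,\hat p)\le Ce^{-cR}+CR\,\Big((4q\kappa\A_q)^{q/2}+Ne^{-\Gamma}\Big).$$
\end{theorem}

Lemma \ref{lemcomp} compares $P^+$ and $P^-$ only on the variables $y=(y_1,\dots,y_N)$, whereas $w$ is a function of the $x_k$. The role of (H3) is to show that $w$ is nearly a function of $y$.

\begin{proof}
We may assume $\Gamma\ge1$. Put $\delta=\delta_q+Ne^{-\Gamma}$ and $\zeta=F\Gamma/N$, so that $N\zeta^2=1/(2\Gamma)$ and $\zeta\le1$.

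\emph{Step 1. The increments are small.} Let $t=s+1/N$, and let $x$ satisfy $|\ln p_t(x)-\ln p_s(x)|>\zeta$. Let $\tau$ be the first $r>s$ with $|\ln p_r(x)-\ln p_s(x)|=\zeta$. Then $\int_s^\tau|\partial_r\ln p_r(x)|\,dr\ge\zeta$, and Jensen's inequality gives
$$e^\Gamma\le N\int_s^t\exp\big(\mathbf 1_{r\le\tau}|\partial_r\ln p_r(x)|/F\big)\,dr\le1+N\int_s^\tau e^{|\partial_r\ln p_r(x)|/F}\,dr .$$
On $[s,\tau]$ we have $p_s(x)\le e\,p_r(x)$. Integrating in $x$ and using (H3), the set of such $x$ has $p_s$-measure at most $(1+2e)e^{-\Gamma}$. Reversing time gives the same bound for its $p_t$-measure.

Let $\mathcal G=\{|\Delta_k(x_{k-1})|\le\zeta\text{ for all }k\}$. Under $Q$ we have $x_{k-1}\sim\rho_{k-1}$ and $x_k'\sim\rho_k$. A union bound and Lemma \ref{lemcomp} therefore give $P^\pm(\mathcal G^c)\le C\delta$.

\emph{Step 2. The weight is nearly a function of $y$.} Given $y$ and $\mathcal G$, the $x_k$ are independent under each of $P^+$ and $P^-$. Let $m^\pm(y)$ be the corresponding conditional means of $\ln w$, with the value $0$ if $\mathcal G$ has conditional probability zero. By Hoeffding's inequality,
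$$P^\pm\big(|\ln w-m^\pm(y)|>1\mid y,\mathcal G\big)\le2e^{-1/(2N\zeta^2)}=2e^{-\Gamma}.$$
The conditional law of $x_{k-1}$ under $P^-$ is the one under $P^+$ tilted by $e^{\Delta_k}$. Along the tilts $e^{\theta\Delta_k}$, $0\le\theta\le1$, the derivative of the mean of $\Delta_k$ is its variance, which is at most $\zeta^2$. Thus $|m^+-m^-|\le N\zeta^2\le1$. With $m=m^+$ we obtain
\begin{equation}\label{eqm}
P^\pm\big(|\ln w-m(y)|>2\big)\le C\delta .
\end{equation}

\emph{Step 3. The weight is bounded.} The event $E=\{m(y)>5\}$ depends only on $y$. Two applications of Lemma \ref{lemcomp} give $P^-(E)\le e^2P^+(E)+C\delta$. On the other hand, \eqref{eqweight} and \eqref{eqm} give $P^+(E)\le e^{-3}P^-(E)+C\delta$. Hence $P^\pm(E)\le C\delta$. The event $\{m(y)<-5\}$ is treated by exchanging the signs. So $\mathcal H=\{|\ln w|\le7\}$ satisfies $P^\pm(\mathcal H^c)\le C\delta$.

\emph{Step 4. Selection.} All $R$ runs lie in $\mathcal H$, except with probability $CR\delta$. Conditionally on this, the held run is an independence Metropolis chain with proposal $P^+(\cdot|\mathcal H)$ and invariant law $P^-(\cdot|\mathcal H)$. The density of the latter with respect to the former is at most $e^{14}$, so the transition kernel dominates $e^{-14}P^-(\cdot|\mathcal H)$. By Doeblin's argument, the law of the last held run is within $(1-e^{-14})^{R-1}$ of $P^-(\cdot|\mathcal H)$. This law is within $C\delta$ of $P^-$, under which $x_N\sim p_1$.
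\end{proof}

We shall use twice the following fact. If $Z$ has density proportional to $e^{-W}$ and $\|\nabla^2W\|\le b$, integrating $W(z-v)\le W(z)-v\cdot\nabla W(z)+b|v|^2/2$ gives
\begin{equation}\label{eqsubg}
\E\,e^{v\cdot\nabla W(Z)}\le e^{b|v|^2/2},\qquad\text{hence}\qquad\E|\nabla W(Z)|^2\le bd,\quad\E\,e^{|\nabla W(Z)|^2/(4bd)}\le2 .
\end{equation}
The last bound follows by averaging over a gaussian $v$.

\begin{proof}[Proof of Theorem \ref{thmmain}(1)]
Normalize $\beta=1$ and take $h=1/2$, so that $\kappa\A_q\le2L^2/N$. There are two ways to reach accuracy $\eps/2$ with exact conditional draws.
\begin{itemize}
\item Take $R=1$ and $N=\lceil CL^2/\eps^2\rceil$, and use Proposition \ref{propkl} with Pinsker's inequality. In this case $Q$ and $\delta_q$ are taken with exponent $2$.
\item If $F\le L/\eps$, take $R=\lceil C\ln(1/\eps)\rceil$ and $N=\lceil C\,(qL^2(R/\eps)^{2/q}+F^2\ln^3(qL/\eps))\rceil$, and use Theorem \ref{thmcorrected}.
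\end{itemize}
In both cases we can ensure $eR\delta_q\le\eps/6$. For the better choice, $RN\le C_q\mathsf N\ln^4(L/\eps)$.

The potential of $\rho_k^y$ has Hessian between $Id$ and $3\,Id$, and its gradient at $y$ is $\nabla V_{k/N}(y)$. Under $Q$, $y_k\sim\rho_k*\gamma_h$, so (H1) and \eqref{eqsubg} give $\E^Q|\nabla V_{k/N}(y_k)|^2\le3d$. Stop the algorithm, with an arbitrary output, if one of these squared gradients exceeds $18eRNd/\eps$. By Markov's inequality and Lemma \ref{lemcomp}, the exact runs are stopped with probability at most $\eps/3$.

Otherwise perform each conditional draw with Theorem \ref{thminner}, to accuracy $\eps/(6RN)$. A step by step coupling with the exact runs shows that this adds at most $\eps/6$ to the error. The weights cost two queries per step. The total is at most $C_\alpha RN(RNd/\eps)^\alpha$ queries, and $\alpha>0$ is arbitrary.
\end{proof}

\begin{remark}
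In \cite{GTC1} the constant $\beta$ refers to the target alone, and the path contains an extra term $\lambda_t|x|^2/2$ with $\lambda_t\ge0$. Such a term only improves the conditioning of $\rho_k^y$ for $h=1/(2\beta)$. So $O(\beta\A/\eps^2)$ steps also suffice with their meaning of $\beta$.\fin
\end{remark}

We now return to the diffusion path of \cite{CCG,CAD}, with the schedule $\lambda_t=\sin^2(\vartheta t)$.

\begin{corollary}\label{cordiff}
Let $X$ and $Z$ be independent, with $\E\exp((|X|+|Z|)^2/\varrho^2)\le2$. Assume that $Z$ has a density $e^{-W}$ with $\|\nabla^2W\|\le b$. For $0<\vartheta<\pi/2$, let $p_t$ be the density of $\sin(\vartheta t)X+\cos(\vartheta t)Z$. Then (H3) holds with $F=C\varrho\sqrt{bd}/\cos\vartheta$, and
$$d_{TV}(p_1,\hat p)\le Ce^{-cR}+CR\Big(e^{-c/(\varrho\sqrt\kappa)}+Ne^{-(N/(2F^2))^{1/3}}\Big).$$
If $X$ also has a density $e^{-U}$ with $\|\nabla^2U\|\le b$, one may take $\vartheta=\pi/2$, so that $p_1=\mathcal L(X)$, and $F=C\varrho\sqrt{bd}$.
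\end{corollary}
\begin{proof}
The coupling by $(X,Z)$ gives $\A_q\le Cq\varrho^2$. Choosing $q=c/(\varrho\sqrt\kappa)$ gives $\delta_q\le e^{-q}$. If this $q$ is less than $2$, the bound is trivial.

For (H3), write $a_1=\sin(\vartheta t)$ and $a_2=\cos(\vartheta t)$, so that $p_t(y)=a_2^{-d}\,\E\,e^{-W((y-a_1X)/a_2)}$. The quadratic upper bound on $W$ gives $e^{-W+|\nabla W|^2/(2b)}\le(b/2\pi)^{d/2}$. Thus $e^{-W}$ and $|\nabla W|e^{-W}$ are bounded, and we may differentiate under the expectation:
$$\partial_t\ln p_t(y)=a_2^{-1}\,\E\big[\,\Xi-d\,a_2'\mid a_1X+a_2Z=y\,\big],\qquad\Xi=(a_1'X+a_2'Z)\cdot\nabla W(Z).$$
Here $d\,a_2'=\E\,\Xi$, by integration by parts. By \eqref{eqsubg}, $|\Xi|$ is bounded by a product of two subgaussian variables, and its subexponential norm is at most $C\varrho\sqrt{bd}$. Conditional expectation does not increase this norm. Under the last assumption, exchange the roles of $X$ and $Z$ when $a_1>a_2$.
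\end{proof}

\begin{remark}
No convexity, Poincar\'e or logarithmic Sobolev inequality is used. Suppose also that $\|\nabla^2\ln p_t\|\le\beta$, for which Sections 3--5 of \cite{CCG} give sufficient conditions. Then, with $h=1/(2\beta)$, accuracy $\eps$ takes $1+\beta\varrho^2+F^2$ steps up to factors logarithmic in this quantity and in $1/\eps$. Each step is a draw from a log-concave law of condition number at most $3$.\fin
\end{remark}

\section{About random mazes}\label{secmaze}

From now on $N\ge1$ is the number of queries of an algorithm. Fix $q\ge2$, $\eps\le\eps_0$ and $0<\eta\le1$. Set
$$\delta=\eps/10,\quad N'=2N+2,\quad\ell=2+\Big\lceil\sqrt{8N'\ln(20N'/\delta)}\,\Big\rceil,\quad D=16\ell,\quad\Lambda=q\ln\frac N{\eps\eta}.$$
Note that $D\le C\sqrt{N\Lambda}$.

\subsection{Exploring a maze}
A \emph{maze} has $D+1$ layers, of heights $0,\dots,D$, each with $n=\lceil CN'^2/\delta\rceil$ vertices. Consecutive layers are joined by two uniform perfect matchings, and all matchings are independent. Edges are counted with multiplicity. The layer of height $D$ is the \emph{top}.

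Take $J\le\lceil N'^2/\delta\rceil$ independent mazes, with total vertex set $\mathcal V$. Let $\mathcal V_0\subset\mathcal V$ be either empty, or the set of vertices of height $0$, or all of $\mathcal V$. Put $M=(n+1)|\mathcal V|$. Label the vertices by a uniform injection into $\{1,\dots,M\}$ that maps $\mathcal V_0$ onto $\{1,\dots,|\mathcal V_0|\}$. These last labels are called \emph{public}.

A strategy has two operations.
\begin{itemize}
\item A \emph{draw} returns the label of a uniform vertex in a chosen layer of a chosen maze.
\item A \emph{probe} of a label tells whether it is used. If it is, the probe gives the maze of the vertex and the unordered list of the labels of its neighbours, and says whether the height is $0$, $D$, or neither.
\end{itemize}
A vertex is \emph{seen} once its label has been returned or probed. A \emph{root} is a vertex obtained by a draw, or by probing a public label not seen before. The strategy may use any randomness independent of the labelled mazes.

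\begin{lemma}\label{lemmaze}
After $N'$ operations, with probability at least $1-\delta$, the height of every seen vertex differs by less than $D/8$ from that of some root of the same maze.
\end{lemma}
\begin{proof}
Reveal matchings and labels only when they are needed. At most $5N'$ vertices are seen. To answer the probe of an unseen public label, pick uniform vertices of $\mathcal V_0$ until an unseen one is found. Call it an \emph{accident} if
\begin{itemize}
\item the probe of an unseen, non-public label finds a vertex, or
\item a draw, a first pick as above, or a newly revealed edge lands on a seen vertex.
\end{itemize}
Given everything revealed so far, including heights, an operation causes an accident of the first kind with probability at most $|\mathcal V|/(n|\mathcal V|-6N')$. It causes one of the second kind with probability at most $25N'/(n-5N')$. By the choice of $n$, accidents have total probability at most $\delta/2$.

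Up to the first accident, the exploration can be coupled with the following game on a forest. When a vertex is probed for the first time, it receives the children needed to have two neighbours above and two below, or only two neighbours if its height is $0$ or $D$. Each new vertex gets a label that is uniform among the labels of its class, public or not, that have not yet appeared.

In this game, call \emph{anchor} the first vertex of a branch, starting from its root, whose height is in $[\ell,D-\ell]$. Modify the game by treating every descendant of an anchor as an interior vertex, whatever its height in $\mathbb Z$. The two games coincide until some descendant differs in height by $\ell$ from its anchor.

In the modified game, the answers do not depend on which of the descendants of the anchors go up and which go down. So we may assign these directions after the game is over, uniformly within each family of siblings. Condition on the labelled forest and its anchors, and let $e_1,e_2,\dots\in\{\pm1\}$ be the height increments along a fixed branch below an anchor. Among the three children of a non-root vertex, two continue in the same direction. Hence $\E[e_{r+1}\mid e_1,\dots,e_r]=e_r/3$, and
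$$e_1+\dots+e_r+e_r/2,\qquad r\ge1,$$
is a martingale that starts from $\pm3/2$ and has increments bounded by $2$. Branches have length at most $N'$. By Azuma's inequality and a union bound, some descendant differs by $\ell$ from its anchor with probability at most $10N'e^{-(\ell-2)^2/(8N')}\le\delta/2$.

Finally, up to and including its anchor, a branch stays within $\ell$ of the height of its root. So all vertices are within less than $2\ell=D/8$ of their roots.
\end{proof}

\subsection{From mazes to smooth densities}
Let $d_0$ be an even integer of order $C\ln(N/(\eps\eta))$, with $C$ large. Since $M\le(N/\eps)^C$, a choice of random sign vectors gives points $z_1,\dots,z_M\in\R^{d_0}$ with $|z_l|=3$ and $|z_l\cdot z_{l'}|\le1/2$ for $l\ne l'$. Place the vertex with label $l$ at $z_l$, and draw the edges as segments.

If $x$ and $x'$ lie on two segments $[z_l,z_{l'}]$ with no common endpoint, possibly reduced to points, then $|x|^2,|x'|^2\ge17/4$ and $|x\cdot x'|\le1/2$. Hence
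\begin{equation}\label{eqsep}
|x-x'|>2 .
\end{equation}
To each $x$ within distance $1$ of some segment $[z_l,z_{l'}]$, attach once and for all one such pair $\{l,l'\}$. By \eqref{eqsep}, every edge or vertex within distance $1$ of $x$ contains $z_l$ or $z_{l'}$. Therefore \emph{two probes reveal all edges and vertices within distance $1$ of $x$.}

Let $K=\lceil C(qd_0)^2\rceil\le C\Lambda^2$, and let $\phi(x)=c_K(1-|x|^2)_+^K$ be a probability density on $\R^{d_0}$. Put
$$B=e^8(2K+2d_0)^{d_0/2},\qquad\delta_0=B^{-q}.$$
The constant in $K$ is chosen so that $2^K\ge B^{q+1}$. Since $c_K=\pi^{-d_0/2}(K+d_0/2)!/K!$, we have $c_K\le B\gamma(x)$ for $|x|\le4$.

In a given maze, start at a uniform vertex of height $0$ and climb to the top along uniformly chosen upward edges. Parametrize this curve as $\omega(s)$, $0\le s\le1$, spending a time $1/D$ on each edge. It is $6D$-Lipschitz. Define
$$g_s=\mathcal L(\omega(s))*\phi,\qquad\bar g=\int_0^1g_s\,ds .$$
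Thus $g_0$ and $g_1$ are the uniform mixtures of bumps over the bottom and the top, and $\bar g$ is the mixture over a uniform point of a uniform edge. In particular $\bar g$ does not depend on which end of an edge is the higher one.

It follows that two probes give the values and gradients of $g_0,\bar g,g_1$ at any point. Two operations also give a sample of any of them. For $\bar g$, choose a layer with probability proportional to the degree of its vertices, draw a vertex in it, probe it, and take a uniform point on a uniform incident edge.

Say that a positive function $f$ is \emph{tame} if $|\nabla f|\le CKf$ and $\|\nabla^2f\|\le CK^2f$. This property is preserved by mixtures, and it implies $\|\nabla^2\ln f\|\le CK^2$.

\begin{lemma}\label{lemtame}
\begin{enumerate}
\item Let $\mu$ be a probability measure on $\{|z|\le3\}$. For $i=1,2$,
\begin{equation}\label{eqtame}
\int\|\nabla^i\phi(x-z)\|\,\mu(dz)\le CK^i\big(\mu*\phi(x)+\delta_0\gamma(x)\big).
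\end{equation}
If $p=\theta\gamma+(1-\theta)\mu*\phi$ with $\delta_0/2\le\theta\le1$, then $p/\gamma$ is tame.
\item On $[1/2,1]$, the curves $a\mapsto a\bar g+(1-a)g_1$ and $a\mapsto a\gamma+(1-a)g_1$ are Lipschitz for $W_q$, with constants $12D$ and $\pi B$ respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) With $v=(1-|x|^2)_+$, we have $\|\nabla^i\phi\|\le4K^ic_Kv^{K-2}$. Separating $v\ge1/2$ and $v<1/2$ gives $v^{K-2}\le4(v^K+2^{-K})$. The left side of \eqref{eqtame} vanishes for $|x|>4$, and $c_K2^{-K}\le\delta_0\gamma(x)$ for $|x|\le4$. This proves \eqref{eqtame}. On that ball the first two derivatives of $1/\gamma$ are bounded by $C/\gamma$, and tameness follows.

(2) The first curve is $\mathcal L(\omega(\min(1,S/a)))*\phi$, with $S$ uniform on $[0,1]$, and $a\mapsto\min(1,S/a)$ is $2$-Lipschitz.

For the second, put $f=g_1/\gamma\in[0,B]$. Let $P_s$ be the Ornstein--Uhlenbeck semigroup, and let $v=\int_0^\infty\nabla P_sf\,ds$. Then $\nabla\cdot(\gamma v)=\gamma-g_1$. Mehler's formula gives $|\nabla P_sf|\le Be^{-s}(1-e^{-2s})^{-1/2}$, so $|v|\le\pi B/2$. The curve solves the continuity equation with flux $-\gamma v$, and its density is at least $\gamma/2$. Its velocity is thus bounded by $\pi B$, which bounds its $W_q$-speed \cite[Theorem 8.3.1]{AGS}.
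\end{proof}

\section{Lower bounds for all algorithms}\label{seclower}

We build three random paths. In each case a query is simulated by two operations on the mazes, and we add the two probes attached to the output. So Lemma \ref{lemmaze} applies.

\begin{proposition}\label{proplower}
In each of the following settings, every algorithm with $N$ queries has an error greater than $\eps$ on some path. We take $\eta=1$ and $V_t=-\ln p_t$ in (a) and (c).
\begin{enumerate}
\item[(a)] The path is geometric, $d=d_0+1$, $L\le C\Lambda^4(1+\eps^{1/q}\sqrt N)$ and $F\le C\Lambda$.
\item[(b)] Queries return a learned score as in Theorem \ref{thmlearned}, $p_0=\gamma$, $d=d_0$ and $L,F\le C\Lambda^5(1+\eps\sqrt N)$.
\item[(c)] $d\le C(N/\eps)^{14}$, $L\le C\Lambda^3(1+\eps\sqrt N)$ and $F\le C\Lambda\sqrt N$.
\end{enumerate}
In all cases (H1) holds with $\beta=CK^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmmain}(2),(3) and of Theorem \ref{thmlearned}]
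The dimension can be raised by adding standard gaussian coordinates. For $N\le L^2/\eps^2$ we have $\Lambda\le3\Lambda_0$. Part (3) is (a) with $N=\lfloor cL^2\eps^{-2/q}\Lambda_0^{-8}\rfloor$. Next apply (c) with $N=\lfloor c\min(L^2/\eps^2,F^2)\Lambda_0^{-8}\rfloor$. Since $\mathsf N\le L^2\eps^{-2/q}+\min(L^2/\eps^2,F^2)$, the two bounds together give (2). Theorem \ref{thmlearned} is (b) with $N=\lfloor cL^2\eps^{-2}\Lambda_0^{-10}\rfloor$.
\end{proof}

\subsection{A small mass crosses the maze}
\begin{proof}[Proof of (a)]
Take one maze, whose bottom layer is public. For $s\in[-1,2]$ let $\bar s$ be the nearest point of $[0,1]$, and put $H(s)=s-\bar s$. Let $\Theta=C\ln(N/\eps)$ and $\theta=\Theta(2t-1)$. On $\R\times\R^{d_0}$ define
$$p_t(u,x)\ \propto\ e^{\theta u}\int_{-1}^2\gamma(u-H(s))\,\big[(1-4\eps)\gamma(x)+4\eps\,g_{\bar s}(x)\big]\,ds .$$
The path is geometric, and its normalizing constant does not depend on the maze. Since $H=0$ on $[0,1]$, only $g_0$, $\bar g$ and $g_1$ appear, so two probes answer a query. Divided by $\gamma(u)\gamma(x)$, the integral is a mixture of tame functions, because $|H|\le1$. This gives (H1).

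To sample $p_t$, draw $S$ with density $f_\theta\propto e^{\theta H}$ on $[-1,2]$. Then draw $u\sim\mathcal N(H(S)+\theta,1)$, and independently $x\sim(1-4\eps)\gamma+4\eps g_{\bar S}$. The density $f_\theta$ is monotone on an interval of length $3$, so
$$|\partial_\theta\Prob(S\le s)|=|\mathrm{Cov}(H(S),\mathbf 1_{S\le s})|\le2\min\big(\Prob(S\le s),\Prob(S>s)\big)\le6f_\theta(s).$$
Under the monotone coupling, $S$ therefore moves at speed at most $12\Theta$ in $t$. Then $u$ moves at speed at most $14\Theta$. The variable $x$ moves only on an event of probability $4\eps$, at speed at most $72\Theta D$. Hence $\sqrt{\A_q}\le C\Theta(1+\eps^{1/q}D)$, which gives the bound on $L$. Moreover $\partial_t\ln p_t=2\Theta(u-\int u\,p_t)$, so $F\le C\Theta$.

At $t=0$, $\Prob(S>0)\le2\Theta/(e^\Theta-1)\le\delta/N$. Given $S\le0$, the law of $(u,x)$ does not depend on the maze. At a total cost $\delta$, all samples of $p_0$ can thus be replaced by samples of this known law. All roots then have height $0$.

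Let $A$ be the set where $x$ is within distance $1$ of a top vertex. By Lemma \ref{lemmaze}, the output is in $A$ with probability at most $2\delta$ on average over the maze, hence for some maze. But at $t=1$ we have $\Prob(S\ge1)\ge1-\delta$, so $p_1(A)\ge3\eps$ for every maze.
\end{proof}

\subsection{A slow leak that learned scores do not see}
In the two remaining constructions the mass is spread along many mazes. Some of them, chosen at random, leak a fraction of order $\eps$ of their mass to the top. This costs a length of order $\eps D$ only.

Put $J=\lceil N'^2/\delta\rceil$ and $\eps'=2000\eps\le1/2$. Let $b_1,\dots,b_J$ be independent fair bits, independent of the mazes. Write $g_0^j,\bar g^j,g_1^j$ for the densities of maze $j$. Let $A_j$ be the set of points within distance $1$ of its edges between heights $0$ and $D/2$, and $T_j$ the set of points within distance $1$ of its top. By \eqref{eqsep} all these sets are disjoint. Also $\bar g^j(A_j)\ge1/2$.

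We use the test function $\Phi=\sum_j(-1)^{b_j}\mathbf 1_{A_j}$. As $|\Phi|\le1$, the error on a given path is at least half the difference between $\int\Phi\,p_1$ and the mean of $\Phi$ at the output.

Let $E_j$ be the event that the output lies in $A_j$ and that no evaluation is made in $T_j$. In both constructions, each new root falls in a given maze with conditional probability at most $2/J$. So no maze has two roots, except with probability $\delta$. When the conclusion of Lemma \ref{lemmaze} holds, a maze with a single root cannot be seen both at the top and at height at most $D/2$. Therefore
\begin{equation}\label{eqtest}
\E\,\Phi(\mathrm{output})\le2\delta+\frac12\sum_{j}\big|\Prob(E_j\mid b_j=0)-\Prob(E_j\mid b_j=1)\big| .
\end{equation}

\begin{proof}[Proof of (b)]
All vertices are public. For $0\le s\le1$, define $\mu_s$ as follows. Choose a uniform vertex of $\mathcal V$, and each of its edges with probability $1/4$. Move along the chosen edge by a fraction uniform in $[0,s/2]$. Stay at the vertex if no edge is chosen, which can happen at heights $0$ and $D$. Put $\nu_s=\delta_0\gamma+(1-\delta_0)\mu_s*\phi$. The path has three stages, each of duration $1/3$.

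\emph{From $\gamma$ to $\nu_0$.} Follow the law of $\sin\vartheta\,X+\cos\vartheta\,G$, for $0\le\vartheta\le\pi/2$, with $X\sim\nu_0$ and $G\sim\gamma$ independent. This stage does not depend on the mazes, and its $W_q$-speed is at most $C\sqrt\Lambda$. With $f=\nu_0/\gamma$, its density relative to $\gamma$ is $f_\vartheta(x)=\E f(\sin\vartheta\,x+\cos\vartheta\,G)$, which is tame. Gaussian integration by parts gives $|\partial_\vartheta\ln f_\vartheta(x)|\le C(K|x|+d_0K^2)$.

\emph{From $\nu_0$ to $\nu_1$.} Follow $\nu_s$. The speed is at most $C$, and $|\partial_s\ln\nu_s|\le CK$ by \eqref{eqtame}. Two probes answer a query. We arrive at
$$\nu_1=\delta_0\gamma+\frac{1-\delta_0}{J(D+1)}\sum_j\Big(D\,\bar g^j+\frac{g_0^j+g_1^j}2\Big).$$

\emph{The leak.} For $0\le\tau\le1$, replace $\bar g^j$ in this formula by $a_j\bar g^j+(1-a_j)g_1^j$, with $a_j=1-\eps'b_j\tau$. By Lemma \ref{lemtame}(2) the speed is at most $C\eps D$. By inspection, $|\partial_t\ln p_t|\le C\eps D$.

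Lemma \ref{lemtame}(1) gives (H1) throughout, and the bounds on $L$ and $F$ follow.

Let $s_t$ be the exact score, except that in the third stage $s_t=\nabla\ln\nu_1$ outside $\bigcup_jT_j$. Near a point outside this union, at most one maze contributes, so $p_t=a\nu_1+(1-a)\delta_0\gamma$ for a constant $a\in[1/2,1]$. There
$$|s_t-\nabla\ln p_t|=\frac{(1-a)\delta_0\gamma}{p_t}\,\Big|\nabla\ln\frac{\nu_1}\gamma\Big|\le CK\min\Big(1,\frac{\delta_0\gamma}{p_t}\Big).$$
Hence $\int|s_t-\nabla\ln p_t|^2p_t\le CK^2\delta_0\le CK^2(2K)^{-d_0}\le\eta^2$.

Outside $T_j$ the field $s_t$ does not depend on $b_j$. Neither does $E_j$, so the right side of \eqref{eqtest} equals $2\delta$. On the other hand, changing $b_j$ from $0$ to $1$ lowers $p_1(A_j)$ by at least $\eps'/(8J)$. Thus $\E\int\Phi\,p_1\ge\eps'/16>2\eps+2\delta$, and the error exceeds $\eps$ on some path.
\end{proof}

\subsection{Masking the exact potential}
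Exact values of the potential would reveal the factor $a_j$. We now hide this factor in the normalizing constant of a product of many rapidly oscillating densities. Rapid oscillations cost almost no Wasserstein length, but they do cost thermodynamic speed.

\begin{proof}[Proof of (c)]
No vertex is public.

\emph{Step 1. The masks.} Set
$$\sigma=2000\sqrt{8N},\qquad\Omega=\lceil(N/\eps)^2\rceil,\qquad m=\lceil C_1(N/\eps)^{14}\rceil,\qquad\theta=\frac{\eps'}{\sigma\sqrt m},$$
where $C_1$ is a large universal constant. Given the bits, and independently for each $j\le J$ and $i\le m$, draw $2N$ \emph{amplitudes} $(s^j_{i,r})_{r\in\mathbb Z/2N\mathbb Z}$. They are standard gaussian variables conditioned to have average $-b_j\theta$. Fix a smooth $\psi$ with compact support in $(0,1)$ and integral $1$, and put
$$\psi_i^j(\xi)=\frac\sigma{\sqrt m}\sum_{r=0}^{2N\Omega-1}s^j_{i,r}\,\psi(2N\Omega\,\xi-r).$$
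This function vanishes outside $[0,1]$, has period $1/\Omega$ inside, and has integral $-b_j\eps'/m$. Its value and derivative at any point are determined by one amplitude. For $0\le\tau\le1$,
\begin{equation}\label{eqmass}
\int_{\R^m}\prod_{i=1}^m(\gamma+\tau\psi_i^j)(\xi_i)\,d\xi=a_j(\tau):=\Big(1-\frac{\eps'b_j\tau}m\Big)^m\in[1/2,1],\qquad|a_j'|\le\eps' .
\end{equation}

Call the masks \emph{valid} if all amplitudes are bounded in absolute value by $\Lambda_1=1+\sqrt{2\ln(4NmJ/\delta)}$. This has probability at least $1-\delta$. For valid masks $\|\psi_i^j\|_\infty\le C\Lambda_1\sigma/\sqrt m$, and if $C_1$ is large,
$$\|\psi_i^j\|_{C^2}\le C\Lambda_1\sigma(2N\Omega)^2/\sqrt m\le1/10 .$$
Since $\gamma\ge1/5$ on $[0,1]$, the factors in \eqref{eqmass} are positive, and their logarithms have second derivatives bounded by $C$.

\emph{Step 2. The path.} Each maze is given its own interval on an extra axis $u$. Let $\chi_0,\chi$ be smooth functions with values in $[0,1]$ and compact support in $(0,1)$. Choose them with $\chi=1$ on $[1/3,2/3]$ and $\chi_0=1$ on the support of $\chi$. For a large $T$, cut $[0,T)$ into $J$ equal intervals $I_j$, and transplant $\chi_0$ and $\chi$ affinely to each of them. For $u\in I_j$ put $\tau=t\chi(u)$ and
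$$\nu^j=\delta_0\gamma+\frac{1-\delta_0}2(\bar g^j+g_1^j),\qquad\nu_u=(1-\chi_0(u))\,\gamma+\chi_0(u)\,\nu^j .$$
On $I_j\times\R^{d_0}\times\R^m$ define
\begin{equation}\label{eqpath}
p_t(u,x,\xi)=\gamma_{T^2}(u)\,\Big[\nu_u(x)+\Big(\frac1{a_j(\tau)}-1\Big)g_1^j(x)\Big]\prod_{i=1}^m(\gamma+\tau\psi_i^j)(\xi_i).
\end{equation}
For $u\notin[0,T)$ let $p_t=\gamma_{T^2}(u)\gamma(x)\gamma(\xi)$.

By \eqref{eqmass}, $u$ has density $\gamma_{T^2}$ for all $t$. Given $u\in I_j$, the variables $x,\xi_1,\dots,\xi_m$ are independent. Their laws move only where $\chi(u)\neq0$, and there $x$ has density
\begin{equation}\label{eqx}
a\nu^j+(1-a)g_1^j=\delta_0\big[a\gamma+(1-a)g_1^j\big]+\frac{1-\delta_0}2\big[a\bar g^j+(1-a)g_1^j\big]+\frac{1-\delta_0}2\,g_1^j,
\end{equation}
with $a=a_j(\tau)$.

\emph{Step 3. The parameters, for valid masks.} By Lemma \ref{lemtame}(1) and Step 1, the Hessian of $\ln p_t$ in $(x,\xi)$ is bounded by $CK^2$. Written in the variable $u/T$, the function $\ln p_t$ depends on $T$ only through an additive constant. Its second derivatives involving this variable are bounded, uniformly over $t$, mazes, bits and valid masks. Indeed, the bracket in \eqref{eqpath} divided by $\gamma(x)$, and each factor divided by $\gamma(\xi_i)$, are bounded below and have bounded derivatives up to order two. Taking $T$ large gives (H1).

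By \eqref{eqx}, Lemma \ref{lemtame}(2) and the convexity of $W_q^q$, the conditional law of $x$ has $W_q$-speed at most $\eps'(\delta_0(\pi B)^q+(12D)^q)^{1/q}\le C\eps D$.

For $\xi_i$, put $\iota=\int\psi_i^j$, so that $|\iota|\le\eps'/m$. The derivative in $\tau$ of the distribution function of $\xi_i$ at $z$ is
$$(1+\tau\iota)^{-2}\int_{-\infty}^z(\psi_i^j-\iota\gamma).$$
For $z\notin[0,1]$ it is at most $C|\iota|\gamma(z)$ in absolute value. For $z\in[0,1]$ it is at most $C(|\iota|+\|\psi_i^j\|_\infty/\Omega)$, by periodicity. Under the monotone couplings, the vector $\xi$ thus moves at speed at most $C(\eps'/\sqrt m+\Lambda_1\sigma/\Omega)\le C\eps$. Altogether $\sqrt{\A_q}\le C\eps D$, which gives the bound on $L$.

Given $u$, the variable $\partial_t\ln p_t$ is a sum of independent centered terms. The term in $x$ is bounded by $C\eps'$, because $g_1^j\le4\nu^j$. Each of the other $m$ terms is bounded by $C\Lambda_1\sigma/\sqrt m$. Hoeffding's inequality gives (H3) with $F\le C\Lambda_1\sigma\le C\Lambda\sqrt N$.

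\emph{Step 4. The algorithm learns little about the bits.} We now read $A_j$ and $T_j$ as $I_j\times A_j\times\R^m$ and $I_j\times T_j\times\R^m$. For invalid masks, let the oracle use formula \eqref{eqpath} with amplitudes truncated at $\pm\Lambda_1$. The base $p_0$ depends on neither bits nor masks. A sample of it requires at most one draw, in a given maze with probability at most $1/J$. So \eqref{eqtest} holds.

Fix $j$, and stop the algorithm just before its first evaluation in $T_j$. Consider the record made of the mazes, the samples of $p_0$, the seed of the algorithm, the bits and masks of the other mazes, and the amplitudes of mask $j$ that have been needed so far. By \eqref{eqpath}, this record determines all answers up to the stopping time, and it determines $E_j$. Let $\Pi_0$ and $\Pi_1$ be its laws given $b_j=0$ and $b_j=1$.

An evaluation with $u\in I_j$ needs at most one new amplitude for each $i\le m$. Given $r<N$ of the $2N$ amplitudes of index $i$, a new one is gaussian with variance $1-1/(2N-r)\ge1/2$. Changing $b_j$ moves its mean by $2N\theta/(2N-r)\le2\theta$. So it contributes at most $4\theta^2$ to the relative entropy. If $N_j$ is the number of evaluations with $u\in I_j$, the chain rule gives
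$$d_{KL}(\Pi_0,\Pi_1)\le4m\theta^2\,\E[N_j\mid b_j=0]\le8m\theta^2\,\E N_j .$$
By the Cauchy--Schwarz inequality and the bound $\int(\sqrt{d\Pi_0}-\sqrt{d\Pi_1})^2\le d_{KL}(\Pi_0,\Pi_1)$,
$$\tfrac12|\Pi_0(E_j)-\Pi_1(E_j)|\le\sqrt{\Prob(E_j)\;d_{KL}(\Pi_0,\Pi_1)} .$$
The events $E_j$ are disjoint and $\sum_jN_j\le N$. Summing over $j$, \eqref{eqtest} becomes
$$\E\,\Phi(\mathrm{output})\le2\delta+\sqrt{8m\theta^2N}=2\delta+\eps .$$

\emph{Step 5. The target depends on the bits.} For valid masks, $\int\Phi\,p_1$ equals
$$\Psi=\sum_j(-1)^{b_j}\int_{I_j}\gamma_{T^2}(u)\,a_j(\chi(u))\,\nu_u(A_j)\,du\ \in[-1,1],$$
where $A_j\subset\R^{d_0}$ again. This quantity does not involve the amplitudes. The set $\{\chi=1\}$ has $\gamma_{T^2}$-measure at least $\gamma(1)/3\ge0.08$. On it $\nu_u(A_j)\ge1/8$, and changing $b_j$ from $0$ to $1$ lowers $a_j$ by at least $\eps'/2$. Elsewhere this change does not raise $a_j$. Hence $\E\Psi\ge\eps'/400=5\eps$, and
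$$\E\big[(\Psi-\Phi(\mathrm{output}))\,\mathbf 1_{\mathrm{valid}}\big]\ge5\eps-(2\delta+\eps)-2\delta>2\eps .$$
The error therefore exceeds $\eps$ for some mazes, bits and valid masks.
\end{proof}

\appendix
\section{The conditional draws}

The following statement is Theorem 1 of \cite{GYH}, which builds on \cite{OAI}, specialized to strongly convex potentials through the Bakry--\'Emery criterion. It is stated there for $d\ge2$, and the case $d=1$ follows by adding a gaussian coordinate. We use it only to convert steps into queries in Theorem \ref{thmmain}(1).

\begin{theorem}\label{thminner}
For every $\alpha>0$ there is a constant $C_\alpha$ with the following property. Let $f\in C^2(\R^d)$ satisfy $Id\le\nabla^2f\le3\,Id$, let $y\in\R^d$, and let $0<\delta<1/4$. There is an algorithm that, given $y$, returns a point whose law is within $\delta$ in total variation of the density proportional to $e^{-f}$, and uses on every run at most
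$$C_\alpha\big(d+\delta^{-1}+|\nabla f(y)|^2\big)^\alpha$$
evaluations of $\nabla f$.
\end{theorem}

\end{document}
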